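\documentclass[aps,pra,onecolumn,10pt,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\app}[2]{\section*{APPENDIX #1: #2}\setcounter{equation}{0}\renewcommand{\theequation}{#1\arabic{equation}}}

\begin{document}

\title{Quantum Vector DC Magnetometry at the Exact Heisenberg Limit\\ via Coherently Selected Phase Accumulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector magnetometer has to find three field components, none known in advance, within a given total time $T$. Fisher-information bounds do not determine the best precision for this task, and exact answers have been confined to special noiseless models. Here, we determine the limit for every finite-dimensional sensor that admits Heisenberg scaling, allowing noncommuting generators, arbitrary weights, unknown nuisance couplings and Markovian noise. The smallest worst-case mean squared error is asymptotically $\Lambda/T^2$, where $\Lambda$ is the lowest Dirichlet eigenvalue of a convex set of expectation values. It is reached by letting a quantum register select which field component accumulates phase. For $N$ ideal spins, selective phase accumulation along three fixed axes gives at best $27\pi^2/(NT)^2$, and along arbitrary classically chosen axes at best $16\pi^2/(NT)^2$, even with feedback. With the axis in superposition, the optimum $4\pi^2/(NT)^2$ is reached within a factor $1+\epsilon$ using $O(\log(1/\epsilon))$ ancilla qubits, for every $N$ and every field range. We also obtain closed forms for dephasing spins, for spin-1 probes with unknown zero-field splitting, and for a noisy vector gradiometer.
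\end{abstract}

\maketitle

\section{Introduction}

Navigation, biomagnetism and the imaging of materials call for the direction of a magnetic field as well as its strength~\cite{Degen}. The three components couple to spin operators that do not commute, so they compete for the same particles and the same sensing time. In addition, a useful sensor has to work for every field in its range.

Entanglement allows the errors of all three components to fall as $1/N$ with the particle number~\cite{Baumgratz,Hou}. Close to a known operating point, and after many repetitions, the optimal strategies are well understood~\cite{Yuan,Compass,Pedroni}. This local theory now covers error correction~\cite{DCS,Zhou,GZJD}, one function of many parameters under noise~\cite{Abbas,Hu}, and several functions without noise~\cite{Conlon}. As Conlon \emph{et al.} point out~\cite{Conlon}, local bounds acquire a correction factor when the total time is fixed and the operating point is unknown. Hamiltonian-learning protocols give the scaling in this setting, but not the optimal constant~\cite{Huang,Dutkiewicz}. For one parameter without noise the factor is $\pi^2$~\cite{Pi}. For several parameters, results exist for particular noiseless models with commuting generators~\cite{Multiphase,GD} or group symmetry~\cite{Chiribella,Bagan,Hayashi,GD}. To our knowledge, no exact answer has been given for general generators or under noise.

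Dynamical decoupling~\cite{Viola} offers a way around noncommutativity. Zhuang, Chen, Huang and Lee~\cite{Zhuang} use rapid $\pi$ pulses about $x$, $y$ or $z$ to keep one field component at a time, and obtain Heisenberg scaling with Greenberger-Horne-Zeilinger (GHZ) states. Their precisions come from error propagation for one component with the other two fixed. Two questions remain. (i) What is the smallest error with which any protocol can find all components at once, with or without noise? (ii) Can selective phase accumulation reach it?

In this work, we answer both. Our main result, Eq.~(\ref{main}), gives the exact Heisenberg constant of an arbitrary finite-dimensional sensor as the ground-state energy of a particle in a convex box. We then compare two magnetometers. In the classical-axis scheme, which includes the schemes of Ref.~\cite{Zhuang}, the mean squared error is at least four times the optimum. In the quantum-axis scheme, a small register holds the pulse axis in superposition and the optimum is reached. For ideal spins with equal weights, our formula reproduces the constant $4\pi^2$ known from the estimation of rotations~\cite{Chiribella,Bagan,Hayashi,GD}. The new results are the general formula, the limit for classical axes, and the protocol with a register of bounded size.

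\section{Coherently selected phase accumulation}\label{secII}

We set $\hbar$ and the gyromagnetic ratio to one. An ensemble of $N$ spin-$1/2$ particles then has the Hamiltonian $H=\mathbf B\cdot\mathbf J$, with $\mathbf J=\sum_i\bm\sigma^{(i)}/2$. To include imperfections, we consider any finite-dimensional probe obeying
\begin{equation}\label{model}
\dot\rho=-i[H,\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big),\qquad
H=\sum_{a=1}^d\theta_aG_a+\sum_j\nu_jF_j .
\end{equation}
The operators $G_a$, $F_j$ and $L_k$ are known. The parameters $\theta$ are wanted, while $\nu$ are unknown nuisance parameters. The only prior information is the range $|\theta|^2+|\nu|^2\le R^2$.

A protocol consists of finitely many intervals of this evolution, of total length $T$. It may use finite-dimensional noiseless ancillas and add a known control Hamiltonian in each interval. Between intervals it may apply any instantaneous operation, including a measurement with finitely many outcomes on which all later choices depend. Repeated experiments are thus included. The final estimate $\tilde\theta$ may be biased. For a weight matrix $W>0$, the best worst-case error is
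\begin{equation}
\mathcal E(T,R)=\inf_{\text{protocols}}\ \sup_{\theta,\nu}\ \mathbb E\big[(\tilde\theta-\theta)^{\mathsf T}W(\tilde\theta-\theta)\big].
\end{equation}
We rotate the coordinates so that $W=\mathrm{diag}(w_1,\dots,w_d)$.

The principle of our protocol is as follows. A register with orthonormal states $\ket{x}$, $x\in\mathbb R^d$, selects a probe state $\rho_x$ with $\Tr(\rho_xG_a)=x_a/T$. Rapid control holds the probe in that state, so that only a phase accumulates,
\begin{equation}\label{phase}
\ket{x}\longrightarrow e^{-i\theta\cdot x}\ket{x}.
\end{equation}
As in Jordan's gradient algorithm~\cite{Jordan}, a Fourier transform of the register then reveals all components of $\theta$ together. If the available labels $x$ fill a compact convex set $C$, the resulting error is (see Appendix A)
\begin{equation}\label{lambda}
\lambda_W(C)=\inf_g\frac{\sum_aw_a\int|\partial_ag|^2\,dx}{\int|g|^2\,dx},
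\end{equation}
where $g\in H^1(\mathbb R^d)$ vanishes outside $C$. This is the lowest Dirichlet eigenvalue of $-\sum_aw_a\partial_a^2$ on $C$. It obeys $\lambda_W(TC)=\lambda_W(C)/T^2$, and we set it to $\infty$ if $C$ has no interior.

Noise and nuisance terms restrict the labels, because they must not distinguish the branches. Let $\mathcal S_L$ be the Lindblad span~\cite{DCS,Zhou}, that is, the Hermitian part of the complex span of $\openone$, $L_k$, $L_k^\dagger$ and $L_k^\dagger L_l$. Let $\mathcal S$ be the real span of $\mathcal S_L$ and the $F_j$. We assume that the $G_a$ are linearly independent modulo $\mathcal S$, which is necessary for Heisenberg scaling of all the $\theta_a$~\cite{GZJD,Abbas}. For a probe state $\rho_0$, define
\begin{equation}\label{K}
K(\rho_0)=\Big\{(\Tr\rho G_1,\dots,\Tr\rho G_d):\ \rho\ge0,\ \Tr\rho S=\Tr\rho_0S\ \text{for all }S\in\mathcal S\Big\},
\qquad
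\Lambda=\inf_{\rho_0}\lambda_W\big(K(\rho_0)\big).
\end{equation}
These sets are convex and uniformly bounded, and they have interior when $\rho_0$ has full rank. Hence $0<\Lambda<\infty$.

Our main result is that
\begin{equation}\label{main}
\boxed{\ \mathcal E(T,R)\le\frac{\Lambda}{T^2}\ \text{ for all }T,R>0,\qquad
\lim_{T\to\infty}T^2\,\mathcal E(T,R)=\Lambda\ \text{ for every }R>0.\ }
\end{equation}
Thus no adaptive or entangled strategy improves on Eq.~(\ref{phase}) at leading order. The upper bound is proved in Appendices A and B, and the lower bound in Appendices C and D. The difference $\Lambda-T^2\mathcal E$ is $O(\ln(RT)/(RT))$ without noise and $O(T^{-1/8}\ln T)$ with noise.

For $d=1$ each $K(\rho_0)$ is an interval, and $\Lambda=\pi^2/\zeta^2$ with $\zeta$ the greatest length. The optimal quantum Fisher information is $\zeta^2T^2$~\cite{Zhou,Abbas}, so Eq.~(\ref{main}) extends the $\pi$-corrected limit~\cite{Pi} to error-corrected sensing and to function estimation.

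For $N$ ideal spins, $\mathcal S$ contains only multiples of $\openone$, and $K$ is the ball of radius $N/2$. Writing $\mu_W$ for $\lambda_W$ of the unit ball, we have
\begin{equation}\label{ball}
\lim_{NRT\to\infty}(NT)^2\mathcal E=4\mu_W,\qquad \mu_{\openone}=\pi^2 ,
\end{equation}
whichever of $N$, $R$ and $T$ grows (see Appendix C). The local optimum for $W=\openone$ is $9/[N(N+2)T^2]$~\cite{Baumgratz,Hou,Pedroni}. The ratio $4\pi^2(N+2)/(9N)$ depends on $N$, so for several parameters no universal factor converts local bounds into Eq.~(\ref{main}).

\section{Classical-axis scheme}\label{secIII}

In the limit of rapid $\pi$ pulses about a unit vector $\mathbf n_i$, spin $i$ responds only to $\mathbf B\cdot\mathbf n_i$~\cite{Zhuang}. We call a protocol a classical-axis scheme if the field enters each interval through
\begin{equation}\label{Heff}
H^{\rm eff}=\frac12\sum_{i=1}^N(\mathbf B\cdot\mathbf n_i)\,\mathbf n_i\cdot\bm\sigma^{(i)},
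\end{equation}
with axes determined by the measurement record so far. The input state, the ancillas and all other operations remain arbitrary. The two limits below are derived in Appendix E.

\subsection{Three fixed axes}

Suppose first that each $\mathbf n_i$ is a coordinate axis. This covers the parallel and sequential schemes of Ref.~\cite{Zhuang}, with any number of repetitions and $T$ the sum of all interrogation times. The best error in this class satisfies
\begin{equation}\label{xyz}
\lim_{NRT\to\infty}(NT)^2\mathcal E_{xyz}=\pi^2\big(w_x^{1/3}+w_y^{1/3}+w_z^{1/3}\big)^3 ,
\end{equation}
which is $27\pi^2$ for $W=\openone$. This equals the cost of three separate optimal experiments with resources divided in advance~\cite{GD}. Coherence between the three accumulation processes and feedback therefore bring no gain at leading order.

\subsection{Arbitrary axes}

Now let the axes be arbitrary, different for each spin, and chosen adaptively. For $W=\openone$ we find
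\begin{equation}\label{cl}
\lim_{NRT\to\infty}(NT)^2\mathcal E_{\rm cl}=16\pi^2 .
\end{equation}
A fixed schedule that spreads the axes uniformly over the sphere approaches this value. It improves on three axes by $27/16$, but it remains four times larger than Eq.~(\ref{ball}). The reason is that $|\mathbf u\cdot\mathbf n|$ averages to $1/2$ over directions $\mathbf u$, which halves the mean width of the set of labels.

\section{Quantum-axis scheme}\label{secIV}

The remaining factor of four is removed when the register also selects the axis.

\subsection{Ideal particles}

Choose a lattice spacing $h\le1/R$ and an even number $n_c$ of pulse cycles. Every $\mathbf x$ with $|\mathbf x|\le NT/2$ can be written with two unit vectors as
\begin{equation}
\mathbf x=\frac{NT}{4}(\mathbf n_1+\mathbf n_2),\qquad
\mathbf n_{1,2}=\mathbf v\pm\sqrt{1-|\mathbf v|^2}\,\mathbf u,\qquad \mathbf v=\frac{2\mathbf x}{NT},
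\end{equation}
where $\mathbf u$ is any unit vector orthogonal to $\mathbf v$. The interferometer has three stages.

(i) \emph{Initialization.} All spins point up. The register consists of three systems with $M=\lceil NT/h\rceil+2$ levels each. Its state is proportional to $\sum_{\mathbf x}g(\mathbf x)\ket{\mathbf x}$, where $\mathbf x$ runs over the cubic lattice specified in Appendix A and $g$ is the minimizer in Eq.~(\ref{lambda}) for the ball of radius $NT/2$. For $W=\openone$, $g=\sinc(2\pi|\mathbf x|/NT)$ inside the ball, with $\sinc u=\sin u/u$.

(ii) \emph{Interrogation.} Conditioned on $\mathbf x$, the spins are rotated to $\mathbf n_1$ and undergo $n_c/2$ cycles
\begin{equation}\label{cycle}
U_{\mathbf n}=e^{-iH\tau/2}\,e^{-i\pi\mathbf n\cdot\mathbf J}\,e^{-iH\tau}\,e^{i\pi\mathbf n\cdot\mathbf J}\,e^{-iH\tau/2},\qquad \tau=\frac{T}{2n_c},
\end{equation}
with $\mathbf n=\mathbf n_1$. The initial rotation is then undone, and the process is repeated with $\mathbf n_2$.

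(iii) \emph{Readout.} The three register systems are measured in their Fourier bases. The results, clipped to $[-R,R]$, are the estimates of $B_x$, $B_y$ and $B_z$.

For every $N$ and every $|\mathbf B|\le R$, the weighted mean squared error of a single run is at most (see Appendix F)
\begin{equation}\label{finite}
\frac{4\mu_W}{(NT)^2}\left[\frac1{\sinc(hR)}+\frac{N^2(RT)^4}{64\pi n_c^2}\right]^2 .
\end{equation}
The bracket tends to one as $h\to0$ and $n_c\to\infty$. For equal weights and a wide range, the gain over the best three-axis scheme is $27/4$, or $8.3$~dB.

The register can be made independent of $N$ and $R$. We spend a fraction $O(\epsilon)$ of the time on short runs and cancel the estimated field with a bias field before the final run. For $0<\epsilon\le1/2$, Appendix F shows that the error $(1+\epsilon)\,4\mu_W/(NT)^2$ is then reached with
\begin{equation}\label{resources}
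O\big(\log(1/\epsilon)\big)\ \text{ancilla qubits}\qquad\text{and}\qquad
O\big(\log^2(2+NRT)+\epsilon^{-11/2}/N\big)\ \text{pulses}.
\end{equation}
The implied constants are absolute, and we have not optimized them.

\subsection{Particles with noise or unknown couplings}

For imperfect probes, error correction takes the place of the $\pi$ pulses. We evaluate Eq.~(\ref{K}) in three cases, all with $W=\openone$ (see Appendix G).

First, let each of $N$ spins dephase along $z$, and let $B_x$ and $B_y$ be wanted. At any dephasing rate,
\begin{equation}\label{ex1}
\Lambda=\frac{4j_{0,1}^2}{N^2},
\end{equation}
where $j_{0,1}\approx2.405$ is the first zero of the Bessel function $J_0$. The noiseless two-component constant~\cite{GD} is fully recovered.

Second, consider $N$ spin-1 particles, as in nitrogen-vacancy centers. Without nuisance terms, the three field components have $\Lambda=\pi^2/N^2$. If the particles share an unknown zero-field-splitting tensor, then
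\begin{equation}\label{ex2}
\Lambda=\frac{9\pi^2}{4N^2}.
\end{equation}
The five unknown couplings raise the root-mean-square error by exactly $3/2$.

Third, consider a vector gradiometer made of two spin-$1/2$ particles in the fields $\bar{\mathbf B}\pm\bm\theta$, with $\bar{\mathbf B}$ unknown. Isotropic white noise in the common field gives $L_\alpha=\sqrt\Gamma J_\alpha$. For the three components of $\bm\theta$,
\begin{equation}\label{ex3}
\Lambda=\pi^2\quad(\Gamma=0),\qquad \Lambda=3\pi^2\quad(\text{every }\Gamma>0).
\end{equation}
Heisenberg scaling survives, but arbitrarily weak noise triples the long-time error.

\section{Summary and discussions}

We have determined the Heisenberg limit, including its constant, for finding several Hamiltonian parameters in a fixed total time. The generators, the noise and the nuisance terms enter only through the convex sets of Eq.~(\ref{K}). For an ideal vector magnetometer, three fixed axes, arbitrary classical axes and a quantum axis give the constants $27\pi^2$, $16\pi^2$ and $4\pi^2$.

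The ideal-particle scheme starts from polarized spins and acts on them only by collective rotations, so it needs neither a GHZ input nor detection of the spins. Its demanding element is that the rotations are controlled by a coherent register. Throughout, we have assumed noiseless ancillas and instantaneous, perfect control. Our lower bounds remain valid if these resources are degraded, but we do not claim that they are then attainable. The exact optimum at a narrow range, $NRT\sim1$, and at short times under noise also remains open.

\app{A}{Derivation of the readout error}

Let $C$ be compact and convex with interior, and suppose that Eq.~(\ref{phase}) can be realized for any finite set of labels in $C$. We show that for $hR\le1$ the error is at most
\begin{equation}\label{A1}
\lambda_W(C)/\sinc^2(hR)\qquad\text{for all }|\theta|\le R .
\end{equation}

Let $g$ be the minimizer in Eq.~(\ref{lambda}), which is real and continuous. Put $D_ag(x)=[g(x+hu_a)-g(x)]/h$, with $u_a$ the $a$th unit vector. Since $D_ag$ is an average of translates of $\partial_ag$, we have $\|D_ag\|_2\le\|\partial_ag\|_2$. Integrating a sum over the lattice $o+h\mathbb Z^d$ over the offsets $o\in[0,h)^d$ gives the integral over $\mathbb R^d$. Hence there is an offset for which
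\begin{equation}\label{A2}
Z=\sum_xg(x)^2>0,\qquad \sum_x\sum_aw_a|D_ag(x)|^2\le\lambda_W(C)\,Z .
\end{equation}
We fix this lattice and prepare $Z^{-1/2}\sum_xg(x)\ket x$.

The register holds a block of $M^d$ lattice points that includes all those in $C$. We take $M\ge\ell/h+2$, where $\ell$ is the largest width of $C$ along a coordinate axis. After Eq.~(\ref{phase}), we measure in the basis $M^{-d/2}\sum_xe^{-ik\cdot x}\ket x$, with $k_a\in(2\pi/Mh)\mathbb Z\cap[-\pi/h,\pi/h)$. Writing $q=k-\theta$, the amplitude is
\begin{equation}
A(k)=(ZM^d)^{-1/2}\sum_xg(x)e^{iq\cdot x}.
\end{equation}
Multiplication by $(e^{-ihq_a}-1)/h$ replaces $g$ by $D_ag$ in this sum. The support of $D_ag$ spans at most $M$ lattice points along each axis, so the discrete Parseval identity gives, for every $\theta$,
\begin{equation}\label{A4}
\sum_k\frac{4\sin^2(hq_a/2)}{h^2}|A(k)|^2=\frac1Z\sum_x|D_ag(x)|^2 .
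\end{equation}

Let $\tilde\theta_a$ be $k_a$ clipped to $[-R,R]$. Then
\begin{equation}\label{A5}
|\tilde\theta_a-\theta_a|\le\min(|q_a|,2R)\le\frac{2|\sin(hq_a/2)|}{h\sinc(hR)} .
\end{equation}
For $|q_a|\le2R$, the second inequality holds because $\sinc$ decreases on $[0,1]$. Otherwise $hR\le h|q_a|/2\le(\pi+hR)/2\le\pi-hR$, so the sine is at least $\sin(hR)$ in modulus. Equations~(\ref{A2}), (\ref{A4}) and (\ref{A5}) give Eq.~(\ref{A1}).

\app{B}{Derivation of the effective Hamiltonian}

We realize Eq.~(\ref{phase}) on $C=TK(\rho_0)$ with a many-label version of the codes of Refs.~\cite{Zhou,GZJD,Abbas}. For each lattice point $x\in C$, choose a state $\rho_x$ with $\Tr\rho_xG_a=x_a/T$ and $\Tr\rho_xS=\Tr\rho_0S$ for $S\in\mathcal S$. Let $\ket{\Psi_x}$ purify $\rho_x$, put $\ket{c_x}=\ket{\Psi_x}\ket x$, and let $P=\sum_x\ket{c_x}\bra{c_x}$. The labels are orthogonal, so $PXP=\sum_x\Tr(\rho_xX)\ket{c_x}\bra{c_x}$ for every probe operator $X$. Therefore
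\begin{equation}\label{B1}
PHP=\sum_x\frac{\theta\cdot x}{T}\ket{c_x}\bra{c_x}+\text{const}\cdot P,\qquad PL_kP=l_kP,\qquad PL_k^\dagger L_{k'}P\propto P .
\end{equation}

Put $E_k=(\openone-P)L_kP$, so that $E_k^\dagger E_{k'}\propto P$. A unitary mixing of the $L_k$ leaves Eq.~(\ref{model}) unchanged, and we choose it so that $E_k^\dagger E_{k'}=\kappa_k\delta_{kk'}P$. Define a recovery channel $\mathcal R$ with the Kraus operators $P$ and $E_k^\dagger/\sqrt{\kappa_k}$ for $\kappa_k>0$. These act on mutually orthogonal subspaces, and on the remaining subspace $\mathcal R$ prepares a fixed code state. For $\rho=P\rho P$,
\begin{equation}
\mathcal R(X\rho)=PXP\rho,\qquad \mathcal R(L_k\rho L_k^\dagger)=(|l_k|^2+\kappa_k)\rho,\qquad PL_k^\dagger L_kP=(|l_k|^2+\kappa_k)P .
\end{equation}
The dissipative terms thus cancel. Evolution for a time $\tau$ followed by $\mathcal R$ maps $\rho$ to the code state $\rho-i\tau[PHP,\rho]+O(\tau^2)$, uniformly over the parameter range. After $T/\tau$ steps and decoding, we obtain Eq.~(\ref{phase}) with error $O(T\tau)$.

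The clipped estimate has bounded loss, so Eq.~(\ref{A1}) holds in the limit $\tau\to0$. Letting $h\to0$ and optimizing over $\rho_0$ proves $\mathcal E\le\Lambda/T^2$.

\app{C}{Derivation of the lower bound without noise}

We use a band-limited prior, as Ref.~\cite{Pi} does for one parameter. The link between Fourier support and joint expectation values is familiar from the Weyl calculus~\cite{Anderson,Schwonnek}. We apply it to each branch of an adaptive protocol.

Choose $S_1,\dots,S_{D-d}$ among the $F_j$ so that, together with $\openone$, they form a basis of $\mathcal S$. Set the other nuisance parameters to zero, and write $\vartheta=(\theta,\nu)\in\mathbb R^D$ and $X=(G,S)$. We may take all $X_a$ traceless, since this only translates the sets $K(\rho_0)$. The convex set $\mathcal K=\{\Tr\rho X\}$, with $\rho$ ranging over all states, contains a ball of some radius $r>0$ about the origin. Its nonempty sections at fixed values of the last $D-d$ coordinates are exactly the sets $K(\rho_0)$. For a compact convex set $C$, let $\chi_C(\eta)=\max_{\xi\in C}\eta\cdot\xi$. Then $\chi_{\mathcal K}(\eta)$ is the largest eigenvalue of $\eta\cdot X$.

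\emph{Amplitudes.} Fix a protocol with worst-case error $E$. Resolve all operations into Kraus operators and finally measure everything in a basis. Each complete record $y$ then has an estimate $\tilde\theta_y$ and an amplitude
\begin{equation}
A_y(\vartheta)=\bra{y}M_ne^{-it_n(\vartheta\cdot X+H_n)}\cdots M_1e^{-it_1(\vartheta\cdot X+H_1)}M_0\ket0 .
\end{equation}
The contractions $M_l$, the Hermitian controls $H_l$ and the times $t_l$ may depend on $y$, and $\sum_lt_l=T$. For every real $\vartheta$, $\sum_y|A_y|^2=1$. We may assume $|\tilde\theta_y|\le R$, because projecting onto this ball in the $W$ metric does not increase the error.

Each $A_y$ is entire. At the complex argument $\vartheta+i\eta$, a vector evolving in one interval obeys $\frac{d}{dt}\|\psi\|^2=2\bra\psi\eta\cdot X\ket\psi\le2\chi_{\mathcal K}(\eta)\|\psi\|^2$. Hence
\begin{equation}\label{C2}
|A_y(\vartheta+i\eta)|\le e^{T\chi_{\mathcal K}(\eta)} .
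\end{equation}

\emph{Prior.} For an integer $m\ge D+2$, let $\varphi(\vartheta)=c\,\sinc^m(e|\vartheta|/R)$, with $c$ such that $\int\varphi^2=1$. Since $\sinc$ is even, $\varphi$ is entire. The inequalities $|\sinc u|\le e^{|\mathrm{Im}\,u|}$ and $|\mathrm{Im}\sqrt{z\cdot z}|\le|\mathrm{Im}\,z|$ give $|\varphi(\vartheta+i\eta)|\le ce^{\delta|\eta|}$, where $\delta=em/R$.

By the Paley-Wiener-Schwartz theorem~\cite{Hormander}, an entire function bounded by a multiple of $e^{\chi_C(\mathrm{Im}\,z)}$ is the Fourier transform of a distribution supported in $C$. We can therefore write
\begin{equation}
\varphi(\vartheta)A_y(\vartheta)=(2\pi)^{-D/2}\int g_y(x,s)\,e^{-i(\theta-\tilde\theta_y)\cdot x-i\nu\cdot s}\,dx\,ds ,
\end{equation}
where $g_y$ is supported in the $\delta$-neighborhood of $T\mathcal K$. This neighborhood lies in $T'\mathcal K$, with $T'=T+\delta/r$. Moreover, $g_y$ is continuously differentiable, because $(1+|\vartheta|)\varphi A_y$ is integrable.

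For each $s$, the function $g_y(\cdot,s)$ vanishes outside some $T'K(\rho_0)$. Plancherel's identity and Eq.~(\ref{lambda}) thus give
\begin{equation}\label{C4}
\int\sum_aw_a(\theta_a-\tilde\theta_{y,a})^2|\varphi A_y|^2\,d\vartheta
=\int\sum_aw_a|\partial_{x_a}g_y|^2\,dx\,ds
\ge\frac{\Lambda}{T'^2}\int|\varphi A_y|^2\,d\vartheta .
\end{equation}
Summing over $y$ shows that the error averaged over the prior $\varphi^2$ is at least $\Lambda/T'^2$.

\emph{Tail.} The region $|\vartheta|\le R$ contributes at most $E$ to this average. Outside it, the loss is at most $4\|W\||\vartheta|^2$. Using $|\sinc u|\le1/u$, and $\sinc^{2m}u\ge1-mu^2/3$ for $u^2\le3/m$, we obtain
\begin{equation}
\int_{|\vartheta|>R}|\vartheta|^2\varphi^2\,d\vartheta\le
\frac{R^{D+2}e^{-2m}/(2m-D-2)}{(R/e)^D(3/m)^{D/2}\cdot2/[D(D+2)]}\le\frac D2R^2\Big(\frac{e^2m}3\Big)^{D/2}e^{-2m}.
\end{equation}
Every protocol therefore satisfies
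\begin{equation}\label{C6}
E\ge\frac{\Lambda}{(T+\delta/r)^2}-\Delta,\qquad \delta=\frac{em}{R},\qquad
\Delta=2D\|W\|R^2\Big(\frac{e^2m}3\Big)^{D/2}e^{-2m}.
\end{equation}
For large $rRT$, the choice $m=\lceil2\ln(rRT)\rceil$ gives $T^2E\ge\Lambda[1-O(\ln(rRT)/(rRT))]$. For ideal spins, $D=3$, $r=N/2$ and $\Lambda=\mu_W/r^2$. The implied constant is then independent of $N$, which proves Eq.~(\ref{ball}).

\app{D}{Derivation of the lower bound with noise}

The idea is that noise hides any Hamiltonian in $\mathcal S_L$ of size much less than $T^{-1/2}$. On the Heisenberg scale $1/T$, a protocol must therefore behave as if all of $\mathcal S_L$ were a nuisance. The first step is a finite-difference form of the known linear bound on the Fisher information~\cite{DCS,Zhou}.

Let $S(\nu)\in\mathcal S_L$ depend linearly on $\nu$. With $L$ the column of jump operators, write
\begin{equation}
S(\nu)=s_0\openone+b^\dagger L+L^\dagger b+L^\dagger AL ,
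\end{equation}
where the vector $b$ and the Hermitian matrix $A$ are linear in $\nu$. Substitution shows that the master equation with Hamiltonian $H+S(\nu)$ and jumps $L$ equals the one with
\begin{equation}
H'=H+\tfrac12(b^\dagger L+L^\dagger b)+L^\dagger AL,\qquad L'=e^{iA}(L+ib).
\end{equation}
A time step $\tau$ of Eq.~(\ref{model}) is reproduced up to $O(\tau^2)$ by
\begin{equation}
V=\big(\openone-i\tau H-\tfrac\tau2L^\dagger L\big)\otimes\ket0+\sqrt\tau\sum_kL_k\otimes\ket k ,
\end{equation}
which is an isometry up to $O(\tau^2)$. Defining $V'$ in the same way, we have $V'^\dagger V=\openone+\tau Q+O(\tau^2)$, with
\begin{equation}
Q=i(H'-H)+\tfrac12(L'^\dagger L-L^\dagger L')-\tfrac12(L'-L)^\dagger(L'-L).
\end{equation}
Since $L'=L+ib+iAL+O(|\nu|^2)$, the terms linear in $\nu$ cancel. Thus $\|Q\|\le c_1|\nu|^2$ for $|\nu|\le1$, with $c_1$ independent of $H$.

Now dilate the controls as well, storing all outcomes coherently. A protocol has finitely many branches, so all its controls fit on one time grid. They are the same in both evolutions and preserve the overlap of the two purified states. As $\tau\to0$, the final overlap differs from one by at most $T\|Q\|$. The two distributions of the estimate therefore have total variation distance at most
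\begin{equation}\label{D5}
\sqrt{2T\|Q\|}\le|\nu|\sqrt{2c_1T}.
\end{equation}

Next, choose a basis $\openone,S_1,\dots,S_{D-d}$ of $\mathcal S$ in which each $S_j$ is either one of the $F$'s or lies in $\mathcal S_L$. Take a protocol with worst-case error $E$, and a number $u$ with $u/T\le\min(R,1)$. Project its estimate, in the $W$ metric, onto $|\tilde\theta|\le u/T$. Run it on the enlarged model $H=\theta\cdot G+\nu\cdot S$ with $|\vartheta|\le u/T$. When the coefficients of the $S_j\in\mathcal S_L$ vanish, its error is at most $E$. The loss never exceeds $4\|W\|u^2/T^2$. By Eq.~(\ref{D5}), its worst-case error on the enlarged model is at most $E+c_2u^3T^{-5/2}$, with $c_2=4\|W\|\sqrt{2c_1}$.

Finally, the dissipator does not depend on $\vartheta$, so it can be supplied by the controls of a noiseless protocol. By the Lie-Trotter formula this simulation converges uniformly for $|\vartheta|\le u/T$. The noiseless enlarged model has the same space $\mathcal S$, and hence the same $\Lambda$. Equation~(\ref{C6}) with range $u/T$ gives
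\begin{equation}
T^2E+c_2u^3T^{-1/2}\ge\Lambda\,[1-O(\ln u/u)].
\end{equation}
Taking $u=T^{1/8}$, in a fixed unit of time, completes the proof of Eq.~(\ref{main}).

\app{E}{Derivation of the classical-axis limits}

\emph{Lower bounds.} Along a record $y$, let $\mathbf n_{li}$ be the axis of spin $i$ in interval $l$. For the Hamiltonian~(\ref{Heff}), the exponent in Eq.~(\ref{C2}) becomes
\begin{equation}
\chi_{Z_y}(\bm\eta)=\frac12\sum_{l,i}t_l|\bm\eta\cdot\mathbf n_{li}|,\qquad
Z_y=\Big\{\frac12\sum_{l,i}c_{li}t_l\mathbf n_{li}:|c_{li}|\le1\Big\}.
\end{equation}
Thus $g_y$ is supported in the $\delta$-neighborhood $Z_y^\delta$ of $Z_y$, and Eq.~(\ref{C4}) holds with $\lambda_W(Z_y^\delta)$ in place of $\Lambda/T'^2$. It follows that $E\ge\min_y\lambda_W(Z_y^\delta)-\Delta$.

For coordinate axes, $Z_y$ is a box whose sides $\ell_\alpha$ sum to $NT$. Enclosing $Z_y^\delta$ in a box and using H\"older's inequality gives
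\begin{equation}
\lambda_W(Z_y^\delta)\ge\sum_\alpha\frac{\pi^2w_\alpha}{(\ell_\alpha+2\delta)^2}\ge\frac{\pi^2(\sum_\alpha w_\alpha^{1/3})^3}{(NT+6\delta)^2}.
\end{equation}

For arbitrary axes, the average of $\chi_{Z_y^\delta}$ over the unit sphere is $NT/4+\delta$. Urysohn's inequality~\cite{Schneider} states that a convex body has at most the volume of the ball whose radius is this average. The Faber-Krahn inequality~\cite{Henrot} states that the ball minimizes $\lambda_{\openone}$ at fixed volume. Together they give
\begin{equation}
\lambda_{\openone}(Z_y^\delta)\ge\frac{16\pi^2}{(NT+4\delta)^2}.
\end{equation}
With $m$ as in Appendix C, both $\delta/NT$ and $(NT)^2\Delta$ vanish as $NRT\to\infty$.

\emph{Attainability.} Use the common axis $\mathbf n_l$ for a time $t_l$. Conditioned on the register, polarize all spins along $\mathbf n_l$, reverse them after a fraction $(1+c_l)/2$ of the interval, and undo both rotations at its end. This realizes Eq.~(\ref{phase}) for $\mathbf x=(N/2)\sum_lc_lt_l\mathbf n_l$ with any $|c_l|\le1$.

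For three axes with $t_\alpha\propto w_\alpha^{1/3}$, these labels fill a box, and Eq.~(\ref{A1}) gives Eq.~(\ref{xyz}) as $h\to0$. For many equal intervals with equidistributed axes, the function $\chi$ of the label set tends to $NT/4$ uniformly on the unit sphere. The set then contains balls of radius approaching $NT/4$, and Eq.~(\ref{A1}) gives Eq.~(\ref{cl}).

\app{F}{Derivation of the quantum-axis scheme with finite resources}

\emph{Finite pulse spacing.} The two pulses in Eq.~(\ref{cycle}) turn $H$ into $H'=\mathbf B'\cdot\mathbf J$, with $\mathbf B'=2(\mathbf B\cdot\mathbf n)\mathbf n-\mathbf B$. The second-order Trotter bound~\cite{Childs} reads
\begin{equation}
\big\|U_{\mathbf n}-e^{-i(H+H')\tau}\big\|\le\frac{\tau^3}{12}\|[H',[H',H]]\|+\frac{\tau^3}{24}\|[H,[H,H']]\|\le\frac{NR^3\tau^3}{16},
\end{equation}
since each double commutator has norm at most $NR^3/2$. Here $H+H'=2(\mathbf B\cdot\mathbf n)\,\mathbf n\cdot\mathbf J$. Under the ideal cycles, the two halves of the interrogation give the phase $(NT/4)\mathbf B\cdot(\mathbf n_1+\mathbf n_2)=\mathbf B\cdot\mathbf x$ and return the spins to their initial state. The actual final state differs from this ideal one in norm by at most $\varepsilon_p=N(RT)^3/(128n_c^2)$.

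The root-mean-square error in a state $\psi$ is $\|O\psi\|$, where $O$ is diagonal in the readout basis and $\|O\|\le2R\sqrt{\Tr W}$. By Eq.~(\ref{A1}) and the triangle inequality, it is at most
\begin{equation}
\frac{2\sqrt{\mu_W}}{NT\sinc(hR)}+2R\sqrt{\Tr W}\,\varepsilon_p .
\end{equation}
The unit ball lies in a cube of side $2$, so $\Tr W\le4\mu_W/\pi^2$. This proves Eq.~(\ref{finite}).

\emph{Bounded register.} We use the halving strategy of robust phase estimation and Hamiltonian learning~\cite{Higgins,Dutkiewicz}. A bias field $-\tilde{\mathbf B}$ leaves the residual $\mathbf b=\mathbf B-\tilde{\mathbf B}$. Put $R_0=7680/(\epsilon NT)$ and $R_j=2^jR_0$. Start with $\tilde{\mathbf B}=0$ at the smallest $j\ge0$ with $R_j\ge R$, and run the following stages down to $j=1$.

Suppose that $|\mathbf b|\le R_j$. Consider a run with range $R_j$, duration $120/(NR_j)$, $h=1/R_j$, $n_c=2000$ and $W=\openone$. It has $M=122$, and Eq.~(\ref{finite}) bounds its root-mean-square error by $R_j/12$. By Markov's inequality, it is accurate to $R_j/6$ with probability at least $3/4$.

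Stage $j$ makes $32j$ such runs. By Hoeffding's inequality, more than half are accurate except with probability $e^{-4j}$. Select a result that lies within $R_j/3$ of more than half of the results, or zero if there is none. Project it onto the ball of radius $R_j$ and add it to $\tilde{\mathbf B}$. If more than half of the runs were accurate, the new residual is at most $R_j/2=R_{j-1}$.

All stages together take a time at most $\sum_j3840j/(NR_j)\le\epsilon T$ and use $O(\log^2(2+NRT))$ pulses. If the first failure occurs at stage $j$, the final residual is at most $R_j+\sum_{i=1}^jR_i\le3R_j$. Hence
\begin{equation}
\mathbb E|\mathbf b|^4\le R_0^4\Big[1+81\sum_{j\ge1}(16e^{-4})^j\Big]\le35R_0^4 .
\end{equation}

The last run has weight $W$, duration $(1-\epsilon)T$, range $R'=R_0\epsilon^{-3/2}$ and spacing $h=\sqrt\epsilon/R'$. Since $NR'T=O(\epsilon^{-5/2})$, it has $M=O(\epsilon^{-3})$. A choice $n_c=O(1+\epsilon^{-11/2}/N)$ makes the bracket in Eq.~(\ref{finite}) equal to $1+O(\epsilon)$, which controls the event $|\mathbf b|\le R'$. For $|\mathbf b|>R'$, clipping limits the error to $|\mathbf b|+\sqrt3R'\le3|\mathbf b|$. This event contributes at most
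\begin{equation}
\frac{9\|W\|\,\mathbb E|\mathbf b|^4}{R'^2}\le315\|W\|R_0^2\epsilon^3=O(\epsilon)\frac{\mu_W}{(NT)^2}.
\end{equation}
The register is reused in all runs. Rescaling $\epsilon$ by an absolute constant gives Eq.~(\ref{resources}).

\app{G}{Derivation of the limits with noise or unknown couplings}

\emph{Dephasing.} Here $G=(J_x,J_y)$, and $\mathcal S$ is spanned by $\openone$, $\sigma_z^{(i)}$ and $\sigma_z^{(i)}\sigma_z^{(j)}$. Every $K(\rho_0)$ lies in the disk of radius $N/2$. Products of identical one-spin states with Bloch vector in the $xy$ plane agree on $\mathcal S$ with the maximally mixed state, and they fill this disk. Its Dirichlet eigenvalue is Eq.~(\ref{ex1}).

\emph{Spin-1 particles.} All generators are sums of identical one-particle operators. Their joint expectation values are $N$ times those of the averaged one-particle state, so it suffices to take $N=1$. In the Cartesian basis the spin matrices are $(I_a)_{bc}=-i\varepsilon_{abc}$, and $I_aI_b=\delta_{ab}\openone-\ket b\bra a$. The zero-field-splitting operators and $\openone$ thus span the real symmetric matrices, and $K(\rho_0)$ is obtained by fixing $q=\mathrm{Re}\,\rho$.

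Write $\rho=q+\mathbf x\cdot\mathbf I/2$, so that $\langle\mathbf I\rangle=\mathbf x$, and rotate to the eigenbasis of $q$. If $q$ is singular, the set has no interior. Otherwise $q^{-1/2}\rho\,q^{-1/2}$ has eigenvalues of the form $1$ and $1\pm a$, so $\rho\ge0$ exactly when
\begin{equation}
\det\rho=q_1q_2q_3-\tfrac14\sum_aq_ax_a^2\ge0 .
\end{equation}
This is an ellipsoid whose semiaxes have the product $8q_1q_2q_3\le(2/3)^3$. The Faber-Krahn inequality gives $\lambda_{\openone}\ge9\pi^2/4$, with equality at $q=\openone/3$. This proves Eq.~(\ref{ex2}).

\emph{Gradiometer.} Here $G_a=(\sigma_a^{(1)}-\sigma_a^{(2)})/2$ and $F_a=J_a$. For $\Gamma=0$, every $K(\rho_0)$ lies in the unit ball. Product states with opposite Bloch vectors have $\langle\mathbf J\rangle=0$ and fill that ball, so $\Lambda=\pi^2$.

For $\Gamma>0$, let $\ket s$ be the singlet and $\ket{t_a}=\sigma_a^{(1)}\ket s$ the Cartesian triplet basis. Then $G_a=\ket{t_a}\bra s+\ket s\bra{t_a}$. The products $J_aJ_b$ span all operators on the triplet space, so $K(\rho_0)$ is obtained by fixing the triplet block $\beta$ of $\rho$. Put $p=\Tr\beta$ and $v_a=\bra{t_a}\rho\ket s$. Then $\langle G_a\rangle=2\,\mathrm{Re}\,v_a$, and $\rho\ge0$ exactly when $vv^\dagger\le(1-p)\beta$. It follows that
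\begin{equation}
\chi_{K(\rho_0)}(\bm\eta)=2\sqrt{(1-p)\,\bm\eta^{\mathsf T}(\mathrm{Re}\,\beta)\,\bm\eta}\ .
\end{equation}
This describes an ellipsoid whose squared semiaxes sum to $4p(1-p)\le1$. Its volume is at most that of a ball of radius $1/\sqrt3$. The Faber-Krahn inequality gives $\lambda_{\openone}\ge3\pi^2$, with equality at $\beta=\openone/6$. This proves Eq.~(\ref{ex3}).

\end{document}
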